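\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[a4paper, left=2cm, right=2cm, top=2cm, bottom=2cm]{geometry}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Bo}{\mathcal{B}}
\newcommand{\Ao}{\mathcal{A}}
\newcommand{\Go}{\mathcal{G}}
\newcommand{\Uo}{\mathcal{U}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\eps}{\varepsilon}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Prop}{Proposition}
\newtheorem{Cor}{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}{Remark}
\newtheorem{Def}{Definition}
\newtheorem{Ex}{Example}

\begin{document}
\title[Sequences preserving summability]{On the structure of sequences preserving summability and of moment functions of order zero}
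\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all positive sequences $m$ that preserve summability, in terms of an almost holomorphic extension of $\log m(n)$ and also in terms of the finite differences of $\log m(n)$. We also determine all moment functions of order zero. It follows that $([n]_q!)_{n\geq0}$ is a sequence of moments of order zero for $q\in[0,1)$, which strengthens the main theorem of Ichinobe and Michalik and answers their question. A question of Lastra and Michalik on $q$-Gevrey expansions is answered as well.
\end{abstract}

\maketitle

\section{Introduction}
The aim of this paper is to find all positive sequences $m=(m(n))_{n\geq0}$ for which the operator
\[
\Bo_{m,t}\colon\sum_{n=0}^\infty a_nt^n\longmapsto\sum_{n=0}^\infty\frac{a_n}{m(n)}t^n
\]
neither creates nor destroys $k$-summability, for any $k>0$ and in any direction.

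Ichinobe and Michalik \cite{IM} introduced these \emph{sequences preserving summability} in their study of $q$-difference-differential equations. Their main result \cite[Theorem 2]{IM} is that the $q$-factorials $[n]_q!=\prod_{j=1}^n\frac{1-q^j}{1-q}$ form such a sequence for $q\in[0,1)$. They also gave a general test \cite[Theorem 1]{IM}: both $\sum m(n)t^n$ and $\sum t^n/m(n)$ must continue analytically, with growth of order zero, in all directions but the positive one. The two series are related in a nonlinear way, so the test does not show which sequences pass it. A family of examples is supplied by Balser's moment functions of order zero \cite{B1,B2}, and it is left open in \cite[Section 9]{IM} whether $[n]_q!$ comes from one of them. Later Lastra and Michalik \cite{LM} proved that the $q$-factorials also preserve $q$-Gevrey asymptotic expansions. They showed that this property implies preservation of summability, and asked whether it is strictly stronger.

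Our main result (Theorem \ref{th:main}) says that $m$ preserves summability if and only if $\log m(n)=g(n)$, $n\geq1$, for some $C^1$ function $g$ of $u=x+iy$, $x\geq1/2$, such that for all $\eps,k>0$ there is $C$ with
\begin{equation}\label{eq:intro}
|\RE g(u)|\leq Cx+\eps|y|,\qquad |\db g(u)|\leq x^{-x/k}e^{Cx+\eps|y|}.
\end{equation}
The same conditions with $k$ fixed describe the sequences preserving $k$-summability for that $k$. They are linear in $\log m$, so all real powers of a sequence preserving summability preserve it too. In Theorem \ref{th:discrete} we eliminate the function $g$ and obtain a criterion that involves only explicit finite linear combinations of the numbers $\log m(n)$.

In Theorem \ref{th:moment} we determine the moment functions of order zero. They are the functions $e^g$ with $g$ \emph{holomorphic} for $x>0$, subject to the first bound in \eqref{eq:intro} and to a regularity condition on the imaginary axis. This gives a positive answer to the question in \cite{IM}. The answer is a strictly stronger statement than \cite[Theorem 2]{IM}, because we also exhibit sequences preserving summability that are not sequences of moments, even after a change of finitely many terms. (The introduction of the arXiv version of \cite{LM} states, without proof, that the two classes coincide.) Finally, we show that the inclusion considered in \cite{LM} is strict.

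The link between analytic continuation and interpolation of Taylor coefficients goes back to Le Roy, Lindel\"of and Carlson. For continuation to $\CC\setminus[1,\infty)$ without growth conditions it was made into an equivalence by Arakelyan \cite{A}; see also \cite{W}. Invertibility for the Hadamard product, again without growth conditions, was studied by Br\"uck and M\"uller \cite{BM}, and Doma\'nski and Langenbruch \cite{DL} represented multipliers of real analytic functions by Mellin functions. To keep track of the growth at infinity we replace holomorphic interpolants by almost holomorphic ones, in the spirit of Dyn'kin \cite{D}. We obtain them from truncated Laplace integrals, a device familiar from the asymptotic Laplace transform \cite{L}. The saddle point method for kernels of moment sequences was developed, under other hypotheses, by Kiro and Sodin \cite{KS}.

Sections \ref{sec:not} and \ref{sec:sum} contain notation and definitions. The interpolation lemmas are in Section \ref{sec:int}, and the main theorem is in Section \ref{sec:main}. Section \ref{sec:diff} deals with finite differences, Section \ref{sec:mom} with moment functions, and Section \ref{sec:ex} with $q$-factorials and other examples.

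\section{Notation}\label{sec:not}
We always write $u=x+iy$, $\db=\frac12(\partial_x+i\partial_y)$ and $H=\{u\colon x\geq1/2\}$. The letter $m$ denotes a positive sequence with $m(0)=1$, and $\EE\neq\{0\}$ is a complex Banach space. For a sequence $a$ we put $\psi_a(t)=\sum_{n\geq0}a(n)t^n$. We fix a smooth function $\beta\colon\RR\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. The constants $A,B,C$ may change from line to line.

Turning the path in Euler's integral gives
\begin{equation}\label{eq:gamma}
|\Gamma(1+u)|\leq(\cos\tau)^{-1-x}\,\Gamma(1+x)\,e^{-\tau|y|}\qquad(x\geq0,\ 0\leq\tau<\pi/2).
\end{equation}
We use \emph{Carlson's theorem} \cite[Section 9.2]{Bo} in the following form. A function holomorphic for $x>0$, continuous for $x\geq0$, bounded by $C^{1+x}e^{\tau|y|}$ with $\tau<\pi$, and vanishing at all large integers is identically zero.

\section{Summability and moment functions}\label{sec:sum}
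Let $k>0$ and $d\in\RR$. A series $\sum a_nt^n\in\EE[[t]]$ is \emph{$k$-summable in the direction $d$} if its Borel transform $\sum a_nt^n/\Gamma(1+n/k)$ converges near $0$ and continues analytically to an unbounded sector bisected by $d$, with a bound $Ae^{B|t|^k}$.

\begin{Def}
For $k>0$, let $\Go_k$ be the group of sequences $m$ such that, for every $d$ and every $\hat f\in\EE[[t]]$, the series $\hat f$ is $k$-summable in the direction $d$ exactly when $\Bo_{m,t}\hat f$ is. The elements of $\Go_0:=\bigcap_{k>0}\Go_k$ are the \emph{sequences preserving summability}.

For $k>0$, let $\Ao_k$ be the set of complex sequences $a$ such that $\psi_a$ converges near $0$, continues to $\CC\setminus[r,\infty)$ for some $r>0$, and has a bound $Ae^{B|t|^k}$ on each sector $\theta\leq|\arg t|\leq\pi$ with $\theta>0$. Put $\Ao_0:=\bigcap_{k>0}\Ao_k$.
\end{Def}

The next statement is \cite[Theorem 1]{IM} for $k=0$. We recall the argument to show that it works for each $k$ separately.

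\begin{Prop}\label{prop:IM}
Let $k\geq0$. Then $m\in\Go_k$ if and only if $m\in\Ao_k$ and $m^{-1}\in\Ao_k$.
\end{Prop}
\begin{proof}
We may assume $k>0$.

($\Rightarrow$) Apply $\Bo_{m,t}^{\pm1}$ to $\sum\Gamma(1+n/k)t^n$, which is $k$-summable in all directions $d\neq0\bmod2\pi$.

($\Leftarrow$) Let $a=m^{\pm1}$, with $\psi_a$ convergent for $|t|<r$. Let $f=\sum f_nt^n$ be holomorphic and bounded by $Ae^{B|t|^k}$ near the set $\Sigma=\{|\zeta|\leq\rho\}\cup\{|\arg\zeta-d|\leq2\theta\}$. For $|\arg t-d|<\theta$ and $R\geq\rho+2|t|/r$ consider
\[
\frac1{2\pi i}\int_{\partial(\Sigma\cap\{|\zeta|\leq R\})}f(\zeta)\psi_a(t/\zeta)\frac{d\zeta}{\zeta}.
\]
On the outer arc $|t/\zeta|\leq r/2$. On the rest of the contour $|\arg(t/\zeta)|\geq\theta$ and $|t/\zeta|\leq|t|/\rho$. The integral does not depend on $R$ and continues $\sum a(n)f_nt^n$. The choice $R=\rho+2|t|/r$ gives a bound $Ae^{B|t|^k}$.
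\end{proof}

We take moment functions as in \cite[Sections 5.5--5.6]{B2} and \cite[Section 5]{IM}.

\begin{Def}\label{df:moment}
Let $k>1/2$ and $\sigma=\pi/(2k)$. A function $\nn$ on $\{x\geq0\}$ with $\nn(0)=1$ is a \emph{moment function of order $1/k$} if the following hold.
\begin{enumerate}
\item $\nn(u)=\int_0^\infty r^{u-1}e_\nn(r)\,dr$, where $e_\nn$ is holomorphic for $|\arg z|<\sigma$, positive on $(0,\infty)$, and bounded by $Ae^{-(|z|/B)^k}$ on each closed subsector. Moreover, $\int_0^1|e_\nn(re^{i\tau})|\,dr/r<\infty$ for $|\tau|<\sigma$.
\item $E_\nn(z)=\sum z^n/\nn(n)$ is entire and bounded by $Ae^{B|z|^k}$. Moreover, $\int_1^\infty|E_\nn(re^{i\tau})|\,dr/r<\infty$ for $\sigma<|\tau|\leq\pi$.
\end{enumerate}
For such $\nn$ and $p\in\NN$, the function $\nn(pu)$ is a moment function of order $p/k$. This defines all positive orders. A \emph{moment function of order zero} is a quotient of two moment functions of the same positive order. The set of their restrictions to $\NN_0$ is denoted by $\mathfrak M_0$.
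\end{Def}

\section{Almost holomorphic interpolation}\label{sec:int}
\begin{Def}
A function $f$ on a subset of $H$ is \emph{moderate} if for every $\eps>0$ there is $C$ with $|f(u)|\leq e^{Cx+\eps|y|}$. For $k>0$ it is \emph{$k$-flat} if $x^{x/k}f$ is moderate. It is \emph{$0$-flat} if it is $k$-flat for all $k>0$. A \emph{$k$-symbol} of a sequence $a$ is a moderate function $\phi\in C^1(H)$ such that $\db\phi$ is $k$-flat and $\phi(n)=a(n)$ for $n\geq1$.
\end{Def}

Moderate functions form an algebra, in which the $k$-flat ones form an ideal. Finitely many values $\phi(n)$ can always be corrected by adding a smooth function with compact support.

The first lemma extends the theorems of Lindel\"of and Carlson to almost holomorphic functions.

\begin{Lem}\label{lem:green}
Let $k>0$ and $0\leq\tau<\sigma<\pi$, and let $\phi\in C^1(H)$ satisfy $|\phi|+x^{x/k}|\db\phi|\leq e^{Cx+\tau|y|}$.
\begin{enumerate}
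\item[(i)] The series $\sum_{n\geq1}\phi(n)t^n$ converges near $0$, continues to the sector $\tau<\arg t<2\pi-\tau$, and has a bound $Ae^{B|t|^k}$ for $\sigma\leq\arg t\leq2\pi-\sigma$.
\item[(ii)] If $\phi(n)=0$ for all $n\geq1$, then $x^{x/k}|\phi|\leq e^{C'x+\sigma|y|}$ on $H$ for some $C'$.
\end{enumerate}
\end{Lem}
\begin{proof}
Put $\delta(u)=\min\{1,\operatorname{dist}(u,\ZZ)\}$, so that $|\sin\pi u|\asymp\delta(u)e^{\pi|y|}$, and put $K_w(u)=\pi e^{uw}/\sin\pi u$. Let $K=K_w$, or $K=K_w/(u-u_0)$ with $u_0=x_0+iy_0\notin\ZZ$ and $x_0\geq1$. Apply the Cauchy--Pompeiu formula on $[\frac12,N+\frac12]\times[-N,N]$ and let the integer $N$ tend to infinity. For $|\IM w|<\pi-\tau$ and $\RE w<-C-1$ we get
\begin{equation}\label{eq:green}
\sum_{p\in H}\phi(p)\operatorname*{Res}_pK=-\frac1{2\pi i}\int_{1/2-i\infty}^{1/2+i\infty}\phi K\,du-\frac1\pi\iint_HK\,\db\phi\,dx\,dy.
\end{equation}
Now let $\lambda=\RE w$ be arbitrary and $|\IM w|\leq\pi-\sigma$. Since $ax-\frac xk\log x\leq e^{ka-1}/k$ for all real $a$, we have
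\begin{equation}\label{eq:kernel}
|K_w\db\phi|\leq A\exp(Be^{k\lambda})\frac{e^{-x-(\sigma-\tau)|y|}}{\delta(u)}\ \text{ on }H,\qquad
|K_w\phi|\leq Ae^{\lambda/2-(\sigma-\tau)|y|}\ \text{ on }\partial H.
\end{equation}
The function $1/\delta$ is locally integrable, and $\sigma\in(\tau,\pi)$ is arbitrary. Hence the right-hand side of \eqref{eq:green} is holomorphic in the whole strip $|\IM w|<\pi-\tau$.

(i) For $K=K_w$ the left-hand side of \eqref{eq:green} is $\sum_{n\geq1}\phi(n)t^n$ with $t=-e^w$. The bound follows from \eqref{eq:kernel}.

(ii) For $K=K_w/(u-u_0)$ the left-hand side is $\phi(u_0)K_w(u_0)$. It is entire in $w$, so \eqref{eq:green} holds in the whole strip. As $\delta$ is $1$-Lipschitz,
\[
\frac{\delta(u_0)}{\delta(u)|u-u_0|}\leq\frac1{\delta(u)}+\frac1{|u-u_0|}.
\]
Thus \eqref{eq:kernel} gives $\delta(u_0)|\phi(u_0)K_w(u_0)|\leq A\exp(Be^{k\lambda})$ with $A,B$ independent of $u_0$. Choose $w=k^{-1}\log x_0\mp i(\pi-\sigma)$, with the upper sign when $y_0\geq0$. Then $\delta(u_0)|K_w(u_0)|\asymp x_0^{x_0/k}e^{-\sigma|y_0|}$, and the claim follows for $x_0\geq1$. For $x_0<1$ it follows from the hypothesis.
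\end{proof}

The next lemma lets us treat all $k>0$ at once.

\begin{Lem}\label{lem:slow}
Let $0\leq\mu_1\leq\mu_2\leq\dots$ be nondecreasing functions on $[0,\infty)$ with $\mu_j(\lambda)=O(e^{k\lambda})$ for all $j$ and all $k>0$. Then there is a $C^1$ function $\lambda$ on $[0,\infty)$ with $\lambda(0)=0$, $0\leq\lambda'\leq2$, $\lambda(x)/\log x\to\infty$, and $\mu_j(\lambda(x))=O(x)$ as $x\to\infty$ for every $j$.
\end{Lem}
\begin{proof}
Choose $\xi_j$ with $\xi_1\geq1$, $\xi_{j+1}\geq2\xi_j$ and $\mu_j(j\log(1+x)+2)\leq x$ for $x\geq\xi_j$. Put $\lambda(x)=\sum_j\log(1+x/\xi_j)$. For $\xi_j\leq x\leq\xi_{j+1}$ we have $\lambda(x)\leq j\log(1+x)+2$, so $\mu_i(\lambda(x))\leq x$ for $i\leq j$. The other properties are clear.
\end{proof}

\begin{Lem}\label{lem:symbol}
Let $k\geq0$. A sequence $a$ belongs to $\Ao_k$ if and only if it has a $k$-symbol $\phi$. In that case $\phi$ can be chosen with moderate gradient, and real on the real axis if $a$ is real.
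\end{Lem}
\begin{proof}
($\Leftarrow$) Apply Lemma \ref{lem:green}(i) with arbitrarily small $\tau$.

($\Rightarrow$) The function $F(w)=\psi_a(e^w)$ is holomorphic in the simply connected domain $V=\{|\IM w|<2\pi\}\setminus[\log r,\infty)$. Fix $w_0<\min\{0,\log r\}$. For $\theta\in(0,\pi]$ and $\lambda\geq0$, let $\mu_\theta(\lambda)$ be the supremum of $\log^+|F|$ over
\[
\{\RE w=w_0\}\cup\{w_0\leq\RE w\leq\lambda,\ \theta\leq|\IM w|\leq\pi\}.
\]
If $k>0$, put $\lambda(x)=k^{-1}\log(2x)$. If $k=0$, take $\lambda(x)$ from Lemma \ref{lem:slow} applied to the functions $\mu_{1/j}$. In both cases $\lambda'$ is bounded on $[1/2,\infty)$, the function $e^{-x\lambda(x)}$ is $k$-flat, and
\[
B_\theta:=\sup_{x\geq1/2}\mu_\theta(\lambda(x))/x<\infty.
\]

Choose a $C^1$ function $\vartheta\colon[0,\infty)\to(0,\pi]$ with bounded derivative, equal to $\pi$ near $0$, and decreasing to $0$ so slowly that $B_{\vartheta(v)}=o(v)$. For $u\in H$ put
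\[
b(u)=\lambda(x)+i\vartheta(|y|/x),\qquad\phi(u)=\frac1{2\pi i}\int_{\overline{b(u)}}^{b(u)}F(w)e^{-uw}\,dw,
\]
where the path lies in $V$. Then $\phi\in C^1(H)$. With $\vartheta=\vartheta(|y|/x)$, take the polygonal path through $\bar b$, $w_0-i\vartheta$, $w_0+i\vartheta$, $b$. If $u=n$ is an integer, then $\vartheta=\pi$, the horizontal parts cancel by periodicity, and $\phi(n)=a(n)$ by Cauchy's formula.

For every $\eps>0$ there is $C$ with $B_{\vartheta(v)}+v\vartheta(v)\leq C+\eps v$ for all $v\geq0$. Hence on the path
\[
|F(w)e^{-uw}|\leq\exp\big(B_\vartheta x+\vartheta|y|-x\RE w\big)\leq\exp\big(Cx+\eps|y|-x\RE w\big).
\]
The path has length $O(x)$, $|w|=O(x)$ on it, and $|\nabla b|=O(1+|y|)$. So $\phi$ and $\nabla\phi$ are moderate. Only the endpoints contribute to $\db\phi$:
\[
2\pi i\,\db\phi=F(b)e^{-ub}\,\db b-F(\bar b)e^{-u\bar b}\,\db\bar b.
\]
This is $k$-flat because $\RE b=\lambda(x)$. If $a$ is real, then $\phi$ is real on the real axis by symmetry.
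\end{proof}

A continuous nondecreasing function $\omega\colon[0,\infty)\to[1,\infty)$ will be called \emph{admissible} if $\omega(y)=o(y/\log y)$, or equivalently $\omega(y)\log\omega(y)=o(y)$, as $y\to\infty$. We put $\Omega_\omega=\{u\colon x>\omega(|y|)\}$.

\begin{Lem}\label{lem:omega}
\textup{(i)} If $h$ is $k$-flat on $H$ for some $k\geq0$, then $|h|\leq1/2$ on $\Omega_\omega$ for some admissible $\omega$.

\textup{(ii)} For each admissible $\omega$ there is a smooth function $\chi\colon\CC\to[0,1]$ supported in $\Omega_\omega$, such that $\chi(n)=1$ for large $n$ and $\db\chi$ is $0$-flat.
\end{Lem}
\begin{proof}
(i) We may assume $k>0$. If $|h(u)|>1/2$, then $\frac xk\log x\leq Cx+\eps|y|+\log2$, and therefore $x\log x\leq C_\eps+2k\eps|y|$. Let $\omega_0(y)$ be the supremum of $1$ and of all $x$ such that $|h(x+iy')|>1/2$ for some $|y'|\leq y$. Then $\omega_0\log\omega_0=o(y)$, and we take $\omega(y)=\int_y^{y+1}\omega_0$.

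(ii) Convolve the indicator function of $\{x>\omega(|y|+2)+2\}$ with a mollifier supported in the unit disc. The gradient of the result is bounded and vanishes for $x>\omega(|y|+3)+3$. On the rest of $H$ we have $x\log x\leq C_\eps+\eps|y|$ for every $\eps>0$.
\end{proof}

\section{The main result}\label{sec:main}
\begin{Thm}[The main theorem]\label{th:main}
Let $k\geq0$. The following conditions are equivalent.
\begin{enumerate}
\item[(a)] $m\in\Go_k$.
\item[(b)] There is $g\in C^1(H)$ such that $g(n)=\log m(n)$ for $n\geq1$, $\db g$ is $k$-flat, and for every $\eps>0$ there is $C$ with $|\RE g(u)|\leq Cx+\eps|y|$ on $H$.
\item[(c)] $m$ has a $k$-symbol $\phi$ such that, for some admissible $\omega$, $\phi$ has no zeros in $\Omega_\omega$ and $1/\phi$ is moderate there.
\end{enumerate}
If they hold, then every $k$-symbol of $m$ has the property in \textup{(c)}, and $g$ can be chosen moderate.
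\end{Thm}
\begin{proof}
(b)$\Rightarrow$(c) Take $\phi=e^g$.

(c)$\Rightarrow$(a) Take $\chi$ from Lemma \ref{lem:omega}(ii). The function $\chi/\phi$, extended by zero, is moderate, and
\[
\db(\chi/\phi)=\phi^{-1}\db\chi-\chi\phi^{-2}\db\phi
\]
is $k$-flat. After a correction of finitely many values it is a $k$-symbol of $m^{-1}$. Now apply Lemma \ref{lem:symbol} and Proposition \ref{prop:IM}.

(a)$\Rightarrow$(c) By Proposition \ref{prop:IM} and Lemma \ref{lem:symbol}, both $m$ and $m^{-1}$ have $k$-symbols. Let $\phi$ and $\tilde\phi$ be any such symbols. Then $h=\phi\tilde\phi-1$ is a $k$-symbol of the zero sequence. By Lemma \ref{lem:green}(ii), applied with arbitrarily small $\tau$ and $\sigma$, the function $h$ is $k$-flat. By Lemma \ref{lem:omega}(i), $|\phi\tilde\phi|\geq1/2$ on some $\Omega_\omega$, and there $|1/\phi|\leq2|\tilde\phi|$.

(a)$\Rightarrow$(b) In the previous step choose $\phi$ with moderate gradient and real on the real axis. On the half-line $\Omega_\omega\cap\RR$ it has no zeros and is positive at the integers, so it is positive. The domain $\Omega_\omega$ is simply connected. Let $g_0$ be the branch of $\log\phi$ on it that is real on this half-line. Since $\phi^{\pm1}$ are moderate, $\RE g_0$ has the bound required in (b). Moreover, $\db g_0=\db\phi/\phi$ is $k$-flat and $\nabla g_0=\nabla\phi/\phi$ is moderate.

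Fix a real point $x_1\in\Omega_\omega$. For $u\in\Omega_\omega$ the polygonal path through $x_1$, $x$, $x+iy$ lies in $\Omega_\omega$. Integrating $\nabla g_0$ along it, we see that $g_0$ is moderate. With $\chi$ from Lemma \ref{lem:omega}(ii), the function $\db(\chi g_0)=g_0\db\chi+\chi\db g_0$ is therefore $k$-flat. We obtain $g$ from $\chi g_0$ by correcting finitely many values.
\end{proof}

Since condition (b) is linear, we get

\begin{Cor}
For every $k\geq0$ the set $\{\log m\colon m\in\Go_k\}$ is a real vector space. In particular, if $m$ preserves summability, then so does $(m(n)^\alpha)_{n\geq0}$ for every $\alpha\in\RR$.
\end{Cor}

\section{The characterisation by finite differences}\label{sec:diff}
Put $\ell(n)=\log m(n)$ and
\[
d_j=\sum_{n=0}^j(-1)^{j-n}\binom jn\ell(n),\qquad P_N(u)=\sum_{j=0}^Nd_j\binom uj.
\]
Thus $P_N$ is the polynomial of degree at most $N$ that interpolates $\ell$ at $0,\dots,N$. For $\eps\in(0,1)$ let
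\[
U_\eps=\{u\in H\colon x\log|u|\geq\eps|u|\},\qquad N_\eps(u)=\lfloor|u|^{4/\eps}\rfloor.
\]
For large $u\in U_\eps$ we have $x\geq|u|^{1/2}$, and hence $x\log x\geq\eps|u|/2$. Consequently, for fixed $\sigma$,
\begin{equation}\label{eq:U}
\text{if }|h|\leq x^{-x/k}e^{C_kx+\sigma|y|}\text{ for all }k>0,\text{ then }x^{x/k}h\to0\text{ as }u\to\infty\text{ in }U_\eps\text{ for all }k>0.
\end{equation}

We consider two conditions on $m$.
\begin{enumerate}
\item[(D1)] $\log^+|d_j|=O(j^\eps)$ as $j\to\infty$, for every $\eps>0$.
\item[(D2)] For every $\eps\in(0,1)$ there is $C$ such that $|\RE P_{N_\eps(u)}(u)|\leq Cx+\eps|y|$ for all $u\in U_\eps$ with $|u|\geq C$.
\end{enumerate}

\begin{Lem}\label{lem:newton}
If \textup{(D1)} holds, then there is $G\in C^1(H)$ with $G(n)=\ell(n)$ for $n\geq1$ such that
\begin{equation}\label{eq:G}
|G|+x^{x/k}|\db G|\leq e^{C_kx+2\pi|y|/3}\quad\text{for every }k>0,
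\end{equation}
and $G(u)-P_{N_\eps(u)}(u)\to0$ as $u\to\infty$ in $U_\eps$, for every $\eps\in(0,1)$.
\end{Lem}
\begin{proof}
Cauchy's inequality for $(1+z)^u$ in the unit disc gives $|\binom uj|\leq2^xe^{\pi|y|/2}$. For $j\geq2x+2$ we use
\[
\Big|\binom uj\Big|=\frac{|\sin\pi u|\,|\Gamma(1+u)\Gamma(j-u)|}{\pi\,j!},\qquad
\frac{\Gamma(1+x)\Gamma(j-x)}{j!}=\int_0^1t^x(1-t)^{j-x-1}dt\leq\frac{\Gamma(1+x)}{(j/2)^{1+x}}.
\]
Together with $|\Gamma(j-u)|\leq\Gamma(j-x)$ and \eqref{eq:gamma} for $\tau=\pi/3$, this gives
\begin{equation}\label{eq:binom}
\Big|\binom uj\Big|\leq e^{Cx+2\pi|y|/3}(x/j)^x\qquad(u\in H,\ j\geq2x+2).
\end{equation}

Apply Lemma \ref{lem:slow} with all $\mu_i(\lambda)$ equal to $\max_{j\leq4e^\lambda}\log^+|d_j|$, and put $M(x)=2x+2+e^{\lambda(x)}$. On $[1/2,\infty)$ we then have $M(x)\leq e^{Cx}$, $M'\leq2M$, and $|d_j|\leq e^{Cx}$ for $j\leq2M(x)$. Also, $M$ grows faster than any power of $x$. Define
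\[
G(u)=\sum_{j\geq0}\beta\big(j/M(x)\big)\,d_j\binom uj.
\]
Then $G(n)=\ell(n)$ by Newton's formula, and $|G|\leq e^{Cx+\pi|y|/2}$. Only the indices $M(x)\leq j\leq2M(x)$ contribute to $\db G$. So \eqref{eq:binom} gives $|\db G|\leq e^{Cx+2\pi|y|/3}(x/M(x))^x$, which proves \eqref{eq:G}.

For large $u\in U_\eps$ we have $2x+2\leq N_\eps(u)\leq M(x)$. Hence, by \eqref{eq:binom},
\[
|G(u)-P_{N_\eps(u)}(u)|\leq e^{Cx+2\pi|y|/3}|u|^{(1-4/\eps)x}\leq\exp\Big(Cx+\frac{2\pi}3|u|-\frac3\eps x\log|u|\Big).
\]
This tends to $0$, because $x\log|u|\geq\eps|u|$ and $2\pi/3<3$.
\end{proof}

\begin{Thm}\label{th:discrete}
A sequence $m$ preserves summability if and only if it satisfies \textup{(D1)} and \textup{(D2)}.
\end{Thm}
\begin{proof}
($\Rightarrow$) Take a moderate $g$ from Theorem \ref{th:main} with $k=0$. It is a $0$-symbol of $\ell$, so $\ell\in\Ao_0$. Since $\ell(n)=O(n)$, the series $\psi_\ell$ converges in the unit disc. Therefore $\psi_\ell$ is holomorphic on $\{\RE t\leq1/2\}$, with a bound $Ae^{B|t|^k}$ for every $k>0$. We have
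\[
\sum_{j\geq0}d_jz^j=\frac1{1+z}\,\psi_\ell\Big(\frac z{1+z}\Big),
\]
and $\RE\frac z{1+z}<\frac12$ for $|z|<1$. Cauchy's inequality on $|z|=j/(j+1)$ gives (D1).

Let $G$ be as in Lemma \ref{lem:newton}. The function $G-g$ vanishes at the positive integers. Apply Lemma \ref{lem:green}(ii) to it with $\tau=2\pi/3$, $\sigma=3\pi/4$ and every $k>0$. By \eqref{eq:U}, $G-g\to0$ at infinity in $U_\eps$. Thus $P_{N_\eps(u)}(u)-g(u)\to0$ there, and (D2) follows.

($\Leftarrow$) Fix $k>0$ and a small $\eps>0$, and take $G$ from Lemma \ref{lem:newton}. For $u\in U_\eps$ with $|u|\geq R$ and $R$ large, we have $|\RE G|\leq Cx+\eps|y|$ by (D2), and $x^{x/k}|\db G|\leq1$ by \eqref{eq:G} and \eqref{eq:U}. The function
\[
\chi(u)=\Big(1-\beta\Big(\frac{x\log|u|}{\eps|u|}\Big)\Big)\Big(1-\beta\Big(\frac{|u|}R\Big)\Big)
\]
is supported in this set and equals $1$ at large integers. Its gradient is bounded. Outside a bounded set the gradient is nonzero only where $x\log|u|\leq2\eps|u|$, and there $x^{x/k}\leq e^{2\eps|u|/k}$. Hence $\chi e^{\pm G}$ satisfy the hypothesis of Lemma \ref{lem:green} with $\tau=\eps(1+2/k)$, and they equal $m(n)^{\pm1}$ for large $n$. As $\eps$ is arbitrary, Lemma \ref{lem:green}(i) gives $m^{\pm1}\in\Ao_k$. We conclude by Proposition \ref{prop:IM}.
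\end{proof}

\section{Moment functions of order zero}\label{sec:mom}
Let $W$ be the Wiener algebra of Fourier transforms of functions in $L^1(\RR)$. For $\tau\in\RR$ let $W_\tau$ consist of the functions $f$ such that $f(y)(\cosh y)^{-\tau'}\in W$ for all $\tau'>\tau$. The Sobolev space $H^1(\RR)$ is continuously embedded in $W$, and dilations are isometries of $W$. This gives the following rules.
\begin{itemize}
\item $W_\tau W_\sigma\subset W_{\tau+\sigma}$, $W\subset W_0$, and $W_\tau\subset W\cap L^1$ for $\tau<0$.
\item If $f\in C^1$ and $|f|+|f'|=O(e^{\tau'|y|})$ for all $\tau'>\tau$, then $f\in W_\tau$.
\item If $f\in W_\tau$ and $p>0$, then $f(y/p)\in W_{\tau/p}$.
\end{itemize}
Absolutely convergent Fourier series lie in $W_0$. By Stirling's formula, $\Gamma(1\pm iy)$ and their derivatives lie in $W_{-\pi/2}$.

\begin{Def}
Let $\Uo$ be the set of functions $\phi=e^g$, where $g$ is continuous for $x\geq0$, holomorphic for $x>0$, real on $[0,\infty)$, $g(0)=0$, and
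\begin{enumerate}
\item[(M1)] for every $\eps>0$ there is $C$ with $|\RE g(u)|\leq C(1+x)+\eps|y|$;
\item[(M2)] $\phi(iy)$ and $1/\phi(iy)$ belong to $W_0$;
\item[(M3)] $\phi(iy)$ is of class $C^1$, and its derivative belongs to $W_\tau$ for some $\tau$.
\end{enumerate}
\end{Def}

The set $\Uo$ is closed under products and under the substitutions $u\mapsto u/p$, $p>0$. We show that it is exactly the set of moment functions of order zero. The first lemma gives the necessity of the conditions.

\begin{Lem}\label{lem:nec}
Let $\nn$ be a moment function of order $1/k>0$, and let $\sigma=\pi/(2k)$. Then $\nn$ has no zeros in $\{x\geq0\}$, and for every $\eps>0$ there is $C$ with
\begin{equation}\label{eq:n}
|\nn(u)|^{\pm1}\leq C^{1+x}(1+x)^{\pm x/k}e^{(\mp\sigma+\eps)|y|}.
\end{equation}
Moreover, $\nn(iy)^{\pm1}\in W_{\mp\sigma}$ and $\frac d{dy}\nn(iy)\in W$.
\end{Lem}
\begin{proof}
The claims are stable under $u\mapsto pu$, so we assume $k>1/2$. For $|\tau|<\sigma$ we have
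\[
\nn(u)=e^{i\tau u}\int_0^\infty r^{u-1}e_\nn(re^{i\tau})\,dr,
\]
for $x>0$ by Cauchy's theorem and for $x=0$ by continuity. This gives \eqref{eq:n} with the upper signs. It also gives $\nn(iy)\cosh\tau y\in W$, so $\nn(iy)\in W_{-\sigma}$.

The primitive $\int_{-1}^zE_\nn(\zeta)\,d\zeta/\zeta$ is bounded on each ray of $\{|z|\geq1,\ \sigma<\arg z<2\pi-\sigma\}$. By the Phragm\'en--Lindel\"of principle, applied to sectors of opening less than $\pi/k$, it is bounded on closed subsectors. By Cauchy's inequality, so is $E_\nn$. For $\sigma<\tau\leq\pi$ and $R\geq1$, let $\gamma$ be the Hankel contour made of the rays $\arg z=\pm\tau$, $|z|\geq R$, and the arc $|z|=R$, $|\arg z|\leq\tau$. Then
\[
\rho(u)=\frac1{2\pi i}\int_\gamma E_\nn(z)z^{-u-1}dz\qquad(x\geq0)
\]
does not depend on $\tau$ or $R$, and $\rho(n)=1/\nn(n)$ for $n\in\NN_0$. The choice $R=(1+x)^{1/k}$ gives $|\rho(u)|\leq C^{1+x}(1+x)^{-x/k}e^{\tau|y|}$. By Carlson's theorem $\rho\nn\equiv1$, which completes the proof of \eqref{eq:n}. For $R=1$, the rays contribute elements of $e^{\pm\tau y}W$ to $\rho(iy)$. The arc contributes a function that is $O(e^{\tau|y|})$ together with its derivative. Hence $\rho(iy)\in W_\sigma$.

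For $\tau=\pi$ and $R=1$ we see that $\rho(u)+\frac{\sin\pi u}\pi\int_1^\infty E_\nn(-r)r^{-u-1}dr$ is the restriction of an entire function. So $\rho(x)=1+O(x)$ as $x\downarrow0$, and
\[
\int_0^\infty\frac{1-r^x}x\,e_\nn(r)\frac{dr}r=\frac{1-\nn(x)}x=O(1).
\]
The part of this integral over $r>1$ stays bounded. Since $e_\nn>0$, Fatou's lemma gives $\int_0^\infty|\log r|\,e_\nn(r)\,dr/r<\infty$. Therefore $\frac d{dy}\nn(iy)\in W$.
\end{proof}

For $\phi\in\Uo$ put
\begin{equation}\label{eq:f}
f_\phi(s)=\frac1{2\pi}\int_\RR\phi(c+iy)\,\Gamma(1+c+iy)\,e^{-s(c+iy)}dy.
\end{equation}
By (M1) and \eqref{eq:gamma}, this function is holomorphic for $|\IM s|<\pi/2$ and does not depend on $c\geq0$. It is real and bounded on $\RR$.

\begin{Lem}\label{lem:kernel}
If $\phi\in\Uo$ and $f_\phi>0$ on $\RR$, then $\nn(u)=\phi(u)\Gamma(1+u)$ is a moment function of order $1$.
\end{Lem}
\begin{proof}
Put $e_\nn(z)=f_\phi(\log z)$. On a closed subsector of $\{|\arg z|<\pi/2\}$ we have $|e_\nn(z)|\leq C^{1+c}\Gamma(1+c)|z|^{-c}$ for all $c\geq0$. The choice $c=|z|/(eC)$ gives a bound $Ae^{-|z|/B}$. For $|\tau|<\pi/2$ we have $\nn(iy)e^{\tau y}\in W_{|\tau|-\pi/2}$. So \eqref{eq:f} with $c=0$ shows that $e_\nn(re^{i\tau})\in L^1(dr/r)$. By Fourier inversion the Mellin transform of $e_\nn$ equals $\nn$ on the imaginary axis, and hence for $x\geq0$.

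By (M1), $E_\nn$ is entire of exponential type. Let $|\arg(-z)|<\pi/2$. We use the reflection formula and \eqref{eq:n} for $\Gamma(1+u)$ to move the line of integration to the right, and obtain
\[
E_\nn(z)-e^z=\frac1{2\pi i}\int_{1/2-i\infty}^{1/2+i\infty}\Gamma(-u)\Big(\frac1{\phi(u)}-1\Big)(-z)^udu.
\]
The integrand is $o(1/|u|)$ at $0$, and it is bounded near $0$ on the imaginary axis by (M3). So we may also move the line to that axis. With $F(y)=1/\phi(iy)$ and $h(y)=(F(y)-1)/y$, this gives
\[
E_\nn(z)-e^z=\frac i{2\pi}\int_\RR\Gamma(1-iy)\,h(y)\,(-z)^{iy}dy.
\]
We claim that $h\in W_0$. By (M2), $(1-\beta(|y|))h(y)\in W_0$. By (M2) and (M3), $J(y)=\beta(|y|/2)F'(y)\in W$, and hence $\beta(|y|)h(y)=\beta(|y|)\int_0^1J(ty)\,dt\in W$. This proves the claim. Thus $\Gamma(1-iy)h(y)e^{-\tau y}\in W\cap L^1$ for $|\tau|<\pi/2$, and $E_\nn(z)-e^z$ is in $L^1(dr/r)$ along the ray $z=-re^{i\tau}$. This gives the last condition of Definition \ref{df:moment}.
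\end{proof}

It remains to achieve positivity. We first deal with large $s$.

\begin{Lem}\label{lem:saddle}
There are absolute constants $\eta>0$ and $s_0>0$ such that, if $\phi=e^g\in\Uo$ and $|\RE g(u)|\leq\eta(1+|u|)$ for $x\geq0$, then $f_\phi(s)>0$ for $s\geq s_0$.
\end{Lem}
\begin{proof}
Let $\eta\leq1/100$ and $c\geq2$. Put $L(u)=\log\Gamma(1+u)$ and
\[
\gamma_c(y)=e^{L(c+iy)-L(c)-iyL'(c)},\qquad Q(y)=g(c+iy)-g(c)-iyg'(c).
\]
For $s=L'(c)+g'(c)$, the number $f_\phi(s)$ is a positive multiple of $\int_\RR\gamma_ce^Q\,dy$.

In the disc $|u-c|<c$ we have $|\RE g|\leq3\eta c$, so $|g^{(j)}(c)|/j!\leq6\eta c^{1-j}$ for $j\geq1$. Hence $|g'(c)|\leq6\eta$, and $|Q(y)|\leq12\eta y^2/c$ for $|y|\leq c/2$. For $|y|\geq c/2$ the hypothesis gives $\RE Q(y)\leq7\eta|y|$. Next,
\[
-2\log|\gamma_c(y)|=\sum_{j\geq1}\log\Big(1+\frac{y^2}{(c+j)^2}\Big)\geq\sum_{j\geq1}\frac{y^2}{(c+j+|y|)^2}\geq\frac{y^2}{c+1+|y|}.
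\]
So $|\gamma_c(y)|\leq e^{-y^2/(4c)}$ for $|y|\leq c/2$, and $|\gamma_c(y)|\leq e^{-|y|/8}$ for $|y|\geq c/2$. By Stirling's formula $\gamma_c(v\sqrt c)\to e^{-v^2/2}$ as $c\to\infty$, and dominated convergence gives $\int\gamma_c\,dy\sim\sqrt{2\pi c}$. On the other hand,
\[
\int_\RR|\gamma_c||e^Q-1|\,dy\leq\int_\RR\frac{12\eta y^2}c\,e^{(12\eta-1/4)y^2/c}dy+2\int_\RR e^{(7\eta-1/8)|y|}dy\leq C(\eta\sqrt c+1)
\]
with an absolute constant $C$. Thus the real number $\int\gamma_ce^Q\,dy$ is positive if $\eta$ is small enough and $c\geq c_0$, with $c_0$ absolute. As $c$ runs over $[c_0,\infty)$, the values $L'(c)+g'(c)$ cover $[L'(c_0)+1,\infty)$.
\end{proof}

\begin{Thm}\label{th:moment}
A function on $\{x\geq0\}$ is a moment function of order zero if and only if it belongs to $\Uo$.
\end{Thm}
\begin{proof}
($\Rightarrow$) Apply Lemma \ref{lem:nec} to the numerator and to the denominator.

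($\Leftarrow$) Let $\phi=e^g\in\Uo$. For $p\in\NN$ put $\phi_p(u)=\phi(u/p)$ and $f_p=f_{\phi_p}$. Put also $f_\infty(s)=\exp(s-e^s)$, which is \eqref{eq:f} for the constant function $1$. By (M1) and the continuity of $g$ at $0$, we have $|\RE g(u)|\leq\eta+C|u|$. So Lemma \ref{lem:saddle} gives $f_p>0$ on $[s_0,\infty)$ for large $p$.

The Fourier transform of $f_p$ is
\[
\Phi_p(y)=\phi(iy/p)\Gamma(1+iy)=I(y/p)\cdot\cosh(y/p)\,\Gamma(1+iy),\qquad I(y)=\frac{\phi(iy)}{\cosh y}\in W.
\]
Since $I(0)=1$, the functions $I(y/p)$ form a bounded approximate identity in $W$. The functions $\cosh(y/p)\Gamma(1+iy)$ converge to $\Gamma(1+iy)$ in $H^1(\RR)$, also after multiplication by $y$. Therefore
\begin{equation}\label{eq:conv}
\|f_p-f_\infty\|_{L^1}+\|f_p'-f_\infty'\|_{L^1}\to0,
\end{equation}
and in particular $f_p\to f_\infty$ uniformly. By (M3), for large $p$ the derivatives of $\Phi_p$ and of $y\Phi_p$ lie in $W$. Hence $sf_p$ and $sf_p'$ lie in $L^1$.

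Write $f_p=f_p^+-f_p^-$ and put $b_j=\max_{[-j-1,-j]}f_p^-$ for $j\geq1$. On an interval of length one, $\max|f|\leq\int(|f|+|f'|)$. Using this, \eqref{eq:conv} and $f_\infty>0$, we fix $p$ so large that
\[
f_p>0\text{ on }[-1,\infty),\qquad f_p\geq\tfrac15\text{ on }[-1,0],\qquad\sum_jb_j<\tfrac1{10},\qquad\sum_jjb_j<\infty.
\]
Put $\nu_j=5b_j+2^{-j-1}$, so that $\nu:=\sum_{j\geq1}\nu_j<1$, and define
\[
\Lambda(u)=\frac{1-\nu}{1-\sum_{j\geq1}\nu_je^{-ju}},\qquad(Tf)(s)=\sum_{j\geq1}\nu_jf(s+j).
\]
The function $\log\Lambda$ is bounded for $x\geq0$. The functions $\Lambda(iy)^{\pm1}$ and $\frac d{dy}\Lambda(iy)$ are absolutely convergent Fourier series. So $\Lambda\in\Uo$. By \eqref{eq:f},
\[
f_\Lambda=(1-\nu)\sum_{i\geq0}T^if_\infty>0,\qquad
\frac{f_{\Lambda\phi_p}}{1-\nu}=\sum_{i\geq0}T^if_p=f_p^++\sum_{i\geq0}T^i\big(Tf_p^+-f_p^-\big).
\]
For $s\in[-j-1,-j]$ we have $Tf_p^+(s)\geq\nu_j/5>b_j\geq f_p^-(s)$. For $s\geq-1$ we have $f_p^-(s)=0<f_p^+(s)$. Hence $f_{\Lambda\phi_p}>0$ on $\RR$.

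By Lemma \ref{lem:kernel}, $\nn_1(u)=\Lambda(u)\phi_p(u)\Gamma(1+u)$ and $\nn_2(u)=\Lambda(u)\Gamma(1+u)$ are moment functions of order $1$. Thus $\phi(u)=\nn_1(pu)/\nn_2(pu)$ is a quotient of two moment functions of order $p$.
\end{proof}

Conditions (M2) and (M3) concern only the boundary. If (M1) holds in a slightly larger half-plane, they follow from Cauchy's inequalities. This gives

\begin{Cor}\label{cor:hol}
Let $g$ be holomorphic for $x>-\delta$, where $\delta>0$, and real on $(-\delta,\infty)$, with $g(0)=0$. Suppose that for every $\eps>0$ there is $C$ with $|\RE g(u)|\leq C(1+|x|)+\eps|y|$. Then $e^g$ is a moment function of order zero.
\end{Cor}

Theorems \ref{th:main} and \ref{th:moment} also recover Balser's inclusion $\mathfrak M_0\subset\Go_0$.

\section{$q$-factorials and other examples}\label{sec:ex}
For $q\in(0,1)$, Jackson's $q$-gamma function is given by
\[
\Gamma_q(1+u)=(1-q)^{-u}\prod_{j\geq1}\frac{1-q^j}{1-q^{j+u}},
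\]
and $\Gamma_q(1+n)=[n]_q!$. For $q=0$ we put $\Gamma_q\equiv1$.

\begin{Thm}\label{th:q}
Let $q\in[0,1)$, $\kappa>0$ and $\alpha\in\RR$. Then $\Gamma_q(1+\kappa u)^\alpha$ is a moment function of order zero. In particular, $([n]_q!)_{n\geq0}\in\mathfrak M_0$.
\end{Thm}
\begin{proof}
Let $q>0$. The function $\log\Gamma_q(1+u)+u\log(1-q)$ is holomorphic and bounded for $x>-1/2$. Apply Corollary \ref{cor:hol} to $g(u)=\alpha\log\Gamma_q(1+\kappa u)$.
\end{proof}

\begin{Rem}
The range $q\in[0,1)$ cannot be enlarged. For $q\geq1$ we have $[n]_q!\geq n!$, and for $q\leq-1$ the sequence is not positive. For $-1<q<0$, Euler's product $\sum t^n/[n]_q!=\prod_{j\geq0}(1-(1-q)q^jt)^{-1}$ has poles on the negative axis.
\end{Rem}

\begin{Ex}
Let $g(u)=(u+e)\sin\log\log(u+e)$. For $x>-1$ we have
\[
\log\log(u+e)=\log\log|u+e|+O(1/\log|u+e|),
\]
so Corollary \ref{cor:hol} applies. Thus $m(n)=e^{g(n)}$ preserves summability, although $m(n)^{1/n}$ has no limit.
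\end{Ex}

The next result shows that the width $o(y/\log y)$ in Theorem \ref{th:main}(c) is exact.

\begin{Prop}\label{prop:entire}
Let $F$ be an entire function of order less than $1$, with $F(0)=1$ and $F(n)>0$ for $n\in\NN$, and let $k\geq0$. Then $(F(n))_{n\geq0}\in\Go_k$ if and only if the zeros $z$ of $F$ in the right half-plane satisfy $\RE z=o(|z|/\log|z|)$ as $z\to\infty$.
\end{Prop}
\begin{proof}
The function $F$ is a $k$-symbol of the sequence.

($\Rightarrow$) By Theorem \ref{th:main}, $F$ has no zeros in some $\Omega_\omega$.

($\Leftarrow$) There is an admissible $\omega$ such that $\Omega_\omega$ has distance at least $1$ from all zeros $z_j$. Take $\rho<1$ greater than the order of $F$, and write $F(u)=\prod(1-u/z_j)$. For $u\in\Omega_\omega$, there are $O(|u|^\rho)$ factors with $|z_j|\leq2|u|$, and each has modulus at least $1/(2|u|)$. The other factors contribute at least $-2|u|\sum_{|z_j|>2|u|}|z_j|^{-1}\geq-C|u|^\rho$ to $\log|F(u)|$. So $1/F$ is moderate on $\Omega_\omega$, and Theorem \ref{th:main}(c) holds.
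\end{proof}

\begin{Ex}
Let $F(u)=\prod_{j\geq1}(1-u/z_j)(1-u/\bar z_j)$. For $z_j=2^j/j+i2^j$, the sequence $(F(n))$ belongs to no $\Go_k$. For $z_j=j+i2^j$ it preserves summability. In the second case, suppose that $F(n)=\mm(n)$ for all large $n$, where $\mm$ is a moment function of order zero. Then $F=\mm$ by Carlson's theorem. This is impossible, because $\mm$ has no zeros. Hence $\mathfrak M_0\neq\Go_0$, even up to changes of finitely many terms.
\end{Ex}

\begin{Ex}\label{ex:flat}
Let $m(n)=1+b(n)$ for $n\geq1$, where $0\leq b(n)\leq C^nn^{-n/\kappa}$ and $\kappa>0$. The function $g(u)=\sum_{n\geq1}\beta(3|u-n|)\log m(n)$ satisfies Theorem \ref{th:main}(b) with $k=\kappa$, so $m\in\Go_\kappa$. Now take $b(n)=1/\Gamma(1+n/\kappa)$. The Mittag-Leffler function $\sum t^n/\Gamma(1+n/\kappa)$ is asymptotic to $\kappa\exp(t^\kappa)$ on rays close to the positive axis. So $m\notin\Go_k$ for $k<\kappa$. Therefore the groups $\Go_k$ increase strictly with $k$.
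\end{Ex}

\begin{Ex}
Let $m(n)=1+e^{-n^2}$ for $n\geq1$. By Example \ref{ex:flat}, $m$ preserves summability. We show that it does not preserve $q$-Gevrey asymptotic expansions for any $q>1$, which answers the question in \cite{LM}.

By \cite[Theorem 2]{LM}, that property implies the bound
\[
|\psi_m(t)|\leq C(|t|+h)^\alpha\exp\Big(\frac{\log^2(|t|+h)}{2s\log q}\Big)
\]
on each ray other than the positive one, for every $s>0$, with suitable $C,h,\alpha$. In other words, $\log^+|\psi_m(t)|=o(\log^2|t|)$ on such rays. Put $\Theta(t)=\sum_{n\in\ZZ}e^{-n^2}t^n$. Then $\psi_m-\Theta$ is bounded at infinity, and $\Theta(e^2t)=et\,\Theta(t)$. Choose a non-real $t_0$ with $|t_0|=1$ and $\Theta(t_0)\neq0$. Then $|\Theta(e^{2j}t_0)|=e^{j^2}|\Theta(t_0)|$. So $\log|\psi_m(t)|\sim\frac14\log^2|t|$ along $t=e^{2j}t_0$, and the bound fails.
\end{Ex}

\begin{Rem}
In \cite[Section 10]{IM}, summable and multisummable solutions of the Cauchy problem for $P(\partial_{m,t},\partial_z)v=0$ are described under the assumption that $m$ preserves summability. Here $\partial_{m,t}t^n=\frac{m(n)}{m(n-1)}t^{n-1}$ for $n\geq1$ and $\partial_{m,t}1=0$. By Theorem \ref{th:discrete}, this assumption is equivalent to (D1) and (D2). By Theorem \ref{th:q}, the $q$-difference operator with $q\in[0,1)$ is the moment derivative of a moment function in Balser's sense.
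\end{Rem}

\end{document}
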